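\documentclass[11pt, reqno]{amsart}
\usepackage{euscript,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\cM}{\EuScript{M}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bN}{{\mathbb N}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\Rot}{{\rm Rot}}
\newcommand{\rv}{{\rm rv}}
\newcommand{\dist}{{\rm dist}}

\title[Ground States and Restricted Pressure]{Ground States, Rotation Sets and Restricted Pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kucherenko and Wolf proved that the ground states of a potential $\alpha\cdot\Phi$ maximize entropy over the face of the rotation set of $\Phi$ determined by $\alpha$, and that their rotation vectors form a compact set, which is connected under a uniqueness and continuity hypothesis. We give a two-paragraph proof that does not need this hypothesis. The first assertion comes from one inequality. Connectedness comes from the intermediate value theorem, applied to the difference of the pressures of two closed sets of measures. We also give short proofs of their two other main results: a smooth exposed point can carry two ergodic ground states, and a line segment face can carry a unique ground state that is not ergodic. In both cases our potentials are Lipschitz continuous.
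\end{abstract}

\keywords{Ground states, zero-temperature limits, rotation sets, equilibrium states, pressure}
\subjclass[2020]{Primary 37D35, 37E45; Secondary 37B10}
\maketitle

\section{Introduction}

\subsection{Motivation}
A basic question in the thermodynamic formalism is what happens to the equilibrium states of a potential $t\varphi$ when the inverse temperature $t$ tends to infinity. Their accumulation points are called the ground states of $\varphi$. Br\'emont \cite{Br} showed that a locally constant potential on a subshift of finite type has only one ground state. On the other hand, van Enter and Ruszel \cite{ER} found a model with continuous spins that has several, and Chazottes and Hochman \cite{ChH} did the same for a Lipschitz potential on the full shift. Further examples are due to Coronel and Rivera-Letelier \cite{CR} and to Bissacot, Garibaldi and Thieullen \cite{BGT}.

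Kucherenko and Wolf \cite{KW} considered a vector-valued potential $\Phi$ and related the ground states of the potentials $\alpha\cdot\Phi$ to the faces of the rotation set of $\Phi$. The purpose of this note is to simplify the proof of their main theorem, and also the proofs of the two theorems that accompany it. Our tool is the pressure restricted to a closed set of invariant measures. It detects whether the set contains an equilibrium state, and it is Lipschitz in the potential for trivial reasons.

\subsection{Statement of the Results}
Let $f:X\to X$ be a continuous map on a compact metric space. As in \cite{KW}, we assume throughout that $f$ has finite topological entropy and an upper semi-continuous entropy map. For $\Phi\in C(X,\bR^m)$ and a unit vector $\alpha\in\bR^m$, we write $GS(\alpha)$ for the set of ground states of $\alpha\cdot\Phi$, and $F_\alpha(\Phi)$ for the face of the rotation set $\Rot(\Phi)$ with outer normal $\alpha$ (see Section 2 for the definitions). The following contains the main theorem of \cite{KW} (see Theorem \ref{thm1} in the text).

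\begin{thmA}
Let $\Phi\in C(X,\bR^m)$ and let $\alpha$ be a unit vector.
\begin{enumerate}
\item[(a)] Every $\mu\in GS(\alpha)$ satisfies $\rv(\mu)\in F_\alpha(\Phi)$ and
\[
h_\mu(f)=\sup\{h_\nu(f):\rv(\nu)\in F_\alpha(\Phi)\}.
\]
\item[(b)] The sets $GS(\alpha)$ and $\rv(GS(\alpha))$ are non-empty, compact and connected.
\end{enumerate}
\end{thmA}

Part (a) is a form of a classical fact in ergodic optimization; see \cite{CLT}, and \cite[Theorem 4.1]{Je} for its history. The proof in \cite{KW} goes through a family of parallel hyperplanes and the continuity of the localized entropy along line segments (compare \cite{Wo}). We use the classical comparison with a maximizing measure, arranged so that a single passage to the limit gives both conclusions. We claim no new idea for this part.

The new step is in part (b). In \cite{KW} the set $\rv(GS(\alpha))$ is shown to be connected when the equilibrium state $\mu_t$ of $t\alpha\cdot\Phi$ is unique for large $t$ and $t\mapsto\rv(\mu_t)$ is continuous. In that case one can also appeal to the theorem on decreasing intersections of continua. The closest earlier work is by Gayral, Sablik and Taati \cite[Section 3.1]{GST}. They prove that the set of ground states of a lattice model is connected without any uniqueness hypothesis, and their argument carries over to the present setting. It first shows that the equilibrium states have a closed graph as a function of $t$, then traps all low-temperature equilibrium states in two disjoint open sets, and finally analyzes the resulting partition of an interval of temperatures. We keep their use of the convexity of the set of equilibrium states, but replace these three steps by the observation that one continuous real function of $t$ has zeros. The function is the difference of two restricted pressures, in the spirit of the familiar rule that two phases coexist where their free energies agree.

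The same tool gives a direct proof of the second theorem of \cite{KW}, with a Lipschitz potential in place of a continuous one (see Theorem \ref{thm2}).

\begin{thmB}
Let $f$ be a one-sided full shift on at least two symbols. For every $m\in\bN$ there is a Lipschitz potential $\Phi:X\to\bR^m$ such that $\Rot(\Phi)$ has a smooth exposed point whose direction $\alpha$ has two distinct ergodic ground states.
\end{thmB}

The proof in \cite{KW} takes the example of \cite{ChH} as given and extends it to $\bR^m$. Ours uses no earlier example. The mechanism of nested wells with alternating entropies is that of \cite{ER,ChH}, and our qualitative way of using it follows \cite{CR}. What we add is that giving the wells vector weights makes the exposed point smooth in the same induction.

Finally, we obtain the third theorem of \cite{KW} from a one-line formula (see Example \ref{ex1} and Proposition \ref{prop1}).

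\begin{thmC}
On the one-sided full shift on four symbols there is a Lipschitz potential $\Phi:X\to\bR^2$ whose rotation set has a line segment face $F_\alpha(\Phi)$ and satisfies the following:
\begin{itemize}
\item its boundary is an infinite polygon;
\item $GS(\alpha)$ consists of one measure, which is not ergodic and whose rotation vector is the midpoint of $F_\alpha(\Phi)$;
\item no ground state in a direction $\alpha'\ne\alpha$ has its rotation vector in $F_\alpha(\Phi)$.
\end{itemize}
\end{thmC}

The symmetry argument that identifies the ground state is taken from \cite{KW}, and the fact that every compact convex set is a rotation set goes back to \cite{KW1}. The saving here is that our potential takes the vertices of the polygon as its values, so no estimates of periodic orbit averages are needed.

Section 2 fixes the notation. Theorems A, B and C are proved in Sections 3, 4 and 5, respectively.

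\section{Preliminaries}

\subsection{Thermodynamic formalism}
Let $\cM$ be the set of $f$-invariant Borel probability measures. It is convex and weak$^*$ compact, and we fix a metric $\rho$ for its topology. We abbreviate $h(\mu)=h_\mu(f)$ and $\mu(\varphi)=\int\varphi\,d\mu$. The function $h$ is affine (see \cite{Wal}), and by assumption it is finite and upper semi-continuous.

For $\varphi\in C(X,\bR)$ and a non-empty closed set $A\subset\cM$, define the \emph{restricted pressure}
\[
P_A(\varphi)=\max_{\mu\in A}\big(h(\mu)+\mu(\varphi)\big),
\]
and put $P=P_\cM$. The \emph{equilibrium states} of $\varphi$ are the measures that attain $P(\varphi)$. They form a non-empty convex set $ES(\varphi)$. Directly from the definition,
\begin{gather}
A\cap ES(\varphi)\neq\varnothing\quad\Longleftrightarrow\quad P_A(\varphi)=P(\varphi),\label{meet}\\
|P_A(\varphi)-P_A(\psi)|\le\|\varphi-\psi\|_\infty.\label{lip}
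\end{gather}

\subsection{Ground states}
A \emph{ground state} of $\varphi$ is a limit of measures $\mu_n\in ES(t_n\varphi)$ with $t_n\to\infty$. Thus the set of ground states is
\begin{equation}\label{gs}
GS(\varphi)=\bigcap_{s>0}\ \overline{\bigcup_{t\ge s}ES(t\varphi)}.
\end{equation}
Since $\cM$ is compact, a closed set that meets $ES(t\varphi)$ for arbitrarily large $t$ contains a ground state.

\subsection{Rotation sets and their faces}
Let $\Phi\in C(X,\bR^m)$. The \emph{rotation vector} of $\mu\in\cM$ is $\rv(\mu)=\int\Phi\,d\mu$, and the \emph{rotation set} is the compact convex set $\Rot(\Phi)=\rv(\cM)$. For a unit vector $\alpha$, the \emph{face} $F_\alpha(\Phi)$ is the set of points of $\Rot(\Phi)$ at which $w\mapsto\alpha\cdot w$ is maximal, and $GS(\alpha)=GS(\alpha\cdot\Phi)$. A point $w$ is \emph{exposed} if $\{w\}$ is a face. It is \emph{smooth} if it belongs to $F_\alpha(\Phi)$ for exactly one $\alpha$.

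\subsection{Shift maps}
On a one-sided full shift we use the metric $\dist(\xi,\eta)=2^{-\min\{k\ge1:\,\xi_k\neq\eta_k\}}$. Here the entropy map is upper semi-continuous \cite{Wal}. For a symbol $c$, we write $[c]=\{\xi:\xi_1=c\}$, and $\delta_c$ for the Dirac measure at the fixed point $ccc\cdots$.

\section{Ground states and faces of the rotation set}

\begin{theorem}\label{thm1}
Let $\Phi\in C(X,\bR^m)$ and let $\alpha$ be a unit vector.
\begin{enumerate}
\item[(a)] If $\mu\in GS(\alpha)$, then $\rv(\mu)\in F_\alpha(\Phi)$, and $h(\mu)\ge h(\nu)$ whenever $\rv(\nu)\in F_\alpha(\Phi)$.
\item[(b)] The set $GS(\alpha)$ is non-empty, compact and connected. Hence so is its continuous image $\rv(GS(\alpha))$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $\varphi=\alpha\cdot\Phi-\max_{w\in\Rot(\Phi)}\alpha\cdot w$. Subtracting a constant does not change equilibrium states, and now $\nu(\varphi)\le0$ for all $\nu\in\cM$, with equality exactly when $\rv(\nu)\in F_\alpha(\Phi)$. Fix $\nu$ with $\nu(\varphi)=0$, and write $\mu=\lim\mu_n$ with $\mu_n\in ES(t_n\varphi)$ and $t_n\to\infty$. If $t_n\ge s>0$, then
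\[
h(\nu)\le h(\mu_n)+t_n\mu_n(\varphi)\le h(\mu_n)+s\mu_n(\varphi).
\]
By upper semi-continuity, $h(\nu)\le h(\mu)+s\mu(\varphi)$ for every $s>0$. This forces $\mu(\varphi)=0$, and then $h(\nu)\le h(\mu)$.

(b) By \eqref{gs}, $GS(\alpha)$ is non-empty and compact. Suppose that it is the union of disjoint non-empty compact sets $G_1$ and $G_2$. Put
\[
g=\rho(\cdot,G_1)-\rho(\cdot,G_2),\qquad A=\{g\le0\},\qquad B=\{g\ge0\}.
\]
Since $A$ and $B$ are neighborhoods of $G_1$ and $G_2$, each meets $ES(t\varphi)$ for arbitrarily large $t$. By \eqref{meet} and \eqref{lip}, the function
\[
t\mapsto P_A(t\varphi)-P_B(t\varphi)
\]
is continuous, non-negative when $A$ meets $ES(t\varphi)$, and non-positive when $B$ does. So it has arbitrarily large zeros. At a zero both terms equal $P(t\varphi)$, because $A\cup B=\cM$. Then $ES(t\varphi)$ meets both $A$ and $B$, and being convex it meets $\{g=0\}$. Hence the closed set $\{g=0\}$ contains a ground state. But $g$ does not vanish on $G_1\cup G_2$, a contradiction.
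\end{proof}

\section{Exposed points}

Theorem B is contained in the following statement.

\begin{theorem}\label{thm2}
Let $f$ be the one-sided full shift on $\{0,\dots,d-1\}$ with $d\ge2$. Let $m\in\bN$ and $\alpha=(-1,0,\dots,0)\in\bR^m$. There is a Lipschitz potential $\Phi:X\to\bR^m$ such that $F_\alpha(\Phi)=\{0\}$, the point $0$ is smooth, and $\delta_0,\delta_1\in GS(\alpha)$.
\end{theorem}

\begin{proof}
We start with a decreasing sequence of subshifts. For $n\ge1$ let $c_n\in\{0,1\}$ be the parity of $n$. Let $X_n$ be the set of sequences $\xi$ such that all indices $k$ with $\xi_k\ne c_n$ lie in one residue class modulo $2^n$. This subshift has between $d^k$ and $2^nd^k$ words of length $2^nk$, so its entropy is $2^{-n}\log d$. Put $Y_0=X$ and $Y_n=X_n\cup X_{n+1}$. These sets decrease, since $X_{n+2}\subset X_n$, and they all contain the fixed point $000\cdots$.

An invariant measure on $Y_n$ is a convex combination of invariant measures on $X_n$ and $X_{n+1}$. Hence $Y_n$ has entropy $2^{-n}\log d$, and its measures of maximal entropy are carried by $X_n$. In $X_n$ at most one of any $2^n$ consecutive symbols differs from $c_n$. So these measures give $[c_n]$ mass at least $1-2^{-n}$, and they avoid the non-empty closed set
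\[
A_n=\{\mu\in\cM:\mu([c_n])\le1-2^{1-n}\}.
\]
Let $\psi_n=\dist(\cdot,Y_n)$, and let $\nu_n$ be a measure of maximal entropy of $Y_{n-1}$. Its entropy exceeds that of $Y_n$, so $\nu_n(\psi_n)>0$. Also $\nu_n(\psi_j)=0$ for $j<n$.

Next we define the potential. Let $(w_n)$ be a sequence in $\{1\}\times\bQ^{m-1}$ that takes every value infinitely often. We will set
\[
\Phi=\sum_{n\ge1}\varepsilon_n\psi_n\,w_n,
\]
where $\varepsilon_1=1$ and the other $\varepsilon_n>0$ are chosen inductively. Suppose $\varepsilon_1,\dots,\varepsilon_n$ are given. The potential $\varphi_n=-\sum_{j\le n}\varepsilon_j\psi_j$ is non-positive and has zero set $Y_n$. By Theorem \ref{thm1}(a) in dimension one, its ground states are measures of maximal entropy of $Y_n$, so they avoid $A_n$. Hence $A_n\cap ES(t_n\varphi_n)=\varnothing$ for some $t_n\ge n$. By \eqref{meet} and \eqref{lip} this is an open condition on the potential. Thus there is $\eta_n$ with $0<\eta_n\le\varepsilon_n\nu_n(\psi_n)/n$ such that
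\begin{equation}\label{stable}
A_n\cap ES(t_n\varphi)=\varnothing\qquad\text{whenever }\|\varphi-\varphi_n\|_\infty\le\eta_n.
\end{equation}
Choose $\varepsilon_{n+1}>0$ with $\varepsilon_{n+1}\|w_{n+1}\|\le2^{-n-1}\min\{\eta_1,\dots,\eta_n\}$. This completes the induction, and it gives
\begin{equation}\label{tail}
\sum_{j>n}\varepsilon_j\|w_j\|\le\eta_n\qquad\text{for all }n.
\end{equation}
Each $\psi_n$ is $1$-Lipschitz and bounded by $1$, so $\Phi$ is Lipschitz.

By \eqref{tail} we have $\|\alpha\cdot\Phi-\varphi_n\|_\infty\le\eta_n$. Therefore \eqref{stable} shows that any $\mu_n\in ES(t_n\alpha\cdot\Phi)$ satisfies $\mu_n([c_n])>1-2^{1-n}$. As these measures are invariant, $\mu_{2n}\to\delta_0$ and $\mu_{2n+1}\to\delta_1$. So $\delta_0,\delta_1\in GS(\alpha)$.

The function $\alpha\cdot\Phi$ is non-positive, and its zero set is $\bigcap_nY_n$. This set carries $\delta_0$, and $\Phi$ vanishes on it. Hence $F_\alpha(\Phi)=\{0\}$.

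Finally, let $\beta$ be a unit vector with $0\in F_\beta(\Phi)$, so that $\beta\cdot\rv(\nu_n)\le0$ for all $n$. By \eqref{tail} and the bound on $\eta_n$,
\[
\left\|\frac{\rv(\nu_n)}{\varepsilon_n\nu_n(\psi_n)}-w_n\right\|\le\frac1n,
\]
and so $\beta\cdot w_n\le1/n$. Every value of $(w_n)$ recurs, so $\beta\cdot(1,u)\le0$ for all $u\in\bQ^{m-1}$. This forces $\beta=\alpha$, and the origin is smooth.
\end{proof}

We also recover the example of \cite{KW} in which the rotation vectors of the ground states fill a segment.

\begin{corollary}
On the full shift on $\{0,1\}$ there is a Lipschitz potential with values in $\bR^2$ such that $\rv(GS(\alpha))=\{0\}\times[0,1]$ for $\alpha=(-1,0)$.
\end{corollary}

\begin{proof}
Take the potential of Theorem \ref{thm2} for $m=1$ as the first coordinate, and the indicator function of $[1]$ as the second. By Theorem \ref{thm1}, $\rv(GS(\alpha))$ is a connected subset of $\{0\}\times[0,1]$. It contains the endpoints $\rv(\delta_0)$ and $\rv(\delta_1)$.
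\end{proof}

\section{Non-exposed points}

In this section we use one further standard result: a H\"older potential on a full shift over a finite alphabet has exactly one equilibrium state \cite[Theorem 1.22]{Bo}.

\begin{example}\label{ex1}
Let $f$ be the one-sided full shift on the alphabet $\{\pm1,\pm2\}$. Call an index $k$ a \emph{jump} of $\xi$ if $\xi_k\ne\xi_{k+1}$. If $p<q$ are the first two jumps of $\xi$, put $a(\xi)=4^{-\max\{p,\,q-p\}}$. If $\xi$ has fewer than two jumps, put $a(\xi)=0$. Define
\[
\Phi(\xi)=\big(a(\xi)^2,\ {\rm sgn}(\xi_1)\,(1+a(\xi))\big).
\]
\end{example}

\begin{proposition}\label{prop1}
The potential of Example \ref{ex1} has the properties listed in Theorem C, with $\alpha=(-1,0)$.
\end{proposition}

\begin{proof}
If $a(\xi)\ge4^{-k}$, then $q\le2k$, and so the first $2k+1$ symbols of $\xi$ determine $a(\xi)$. Thus $a$ varies by less than $4^{-k}$ on each cylinder of length $2k+1$. It follows that $a$ and $\Phi$ are Lipschitz.

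The values of $\Phi$ lie in the compact set
\[
V=\big\{(s^2,\pm(1+s)):\ s=0\text{ or }s=4^{-n},\ n\in\bN\big\},
\]
so $\Rot(\Phi)$ is contained in the convex hull of $V$. Conversely, each point of $V$ is the constant value of $\Phi$ on a periodic orbit. For $s=4^{-n}$ take the orbit generated by the word $1^n2^n$ or by its negative, and for $s=0$ take a fixed point. Hence $\Rot(\Phi)$ equals the convex hull of $V$. The points of $V$ lie on the strictly concave arc $y=1+\sqrt x$ and on its mirror image in the $x$-axis, and they accumulate only at $(0,\pm1)$. So $\partial\Rot(\Phi)$ is an infinite polygon with vertex set $V$, and $F_\alpha(\Phi)=\{0\}\times[-1,1]$.

Let $\mu\in GS(\alpha)$. Permutations of the alphabet preserve entropy and the potential $t\alpha\cdot\Phi=-ta^2$, so they preserve its unique equilibrium state. This state therefore gives mass $1/4$ to each cylinder $[c]$, and so does $\mu$. By Theorem \ref{thm1}(a) we have $\mu(a^2)=0$, so $\mu$-almost every sequence is eventually constant. By Poincar\'e recurrence, $\mu$ is carried by the four fixed points. Thus
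\[
\mu=\tfrac14(\delta_{-2}+\delta_{-1}+\delta_1+\delta_2).
\]
This measure is not ergodic, and $\rv(\mu)=(0,0)$.

Finally, let $\alpha'=(u,v)\ne\alpha$ be a unit vector. On $F_\alpha(\Phi)$ the function $w\mapsto\alpha'\cdot w$ is at most $|v|$. On $V$ it takes the values $|v|+|v|s+us^2$ with $s=4^{-n}$. These exceed $|v|$ for large $n$, since either $v\ne0$ or $u=1$. Hence $F_{\alpha'}(\Phi)$ is disjoint from $F_\alpha(\Phi)$, and Theorem \ref{thm1}(a) gives the last property.
\end{proof}

\begin{remark}
If $1+a$ is replaced by $a$ in Example \ref{ex1}, the same proof shows that the origin is a smooth exposed point whose only ground state is not ergodic. This is the remaining example of \cite[Section 5]{KW}.
\end{remark}

\end{document}
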